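\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dee}{{\rm d}}

\begin{document}
\title{A short proof of the characterization of $F$-convexities\\ preserved under the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishige, Petitt, and Salani determined which $F$-convexities are preserved under the heat flow in $\R^n$.
We prove their theorem using only calculus at a maximum point and the Gauss kernel.
Viscosity solutions, comparison theorems, Harnack inequalities, and upper bounds for the solution are not needed.
We also show that the $C^2$-regularity of $F$ assumed in their theorem is a consequence of preservation.
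\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%
Let $n\ge 1$, and let $\phi\ge 0$ be continuous on $\R^n$. We are concerned with the problem
\begin{equation}
\tag{H}\label{eq:H}
\partial_t u=\Delta u\quad\text{for }x\in\R^n,\ t>0,\qquad u(\cdot,0)=\phi.
\end{equation}
With the convention $\sup\emptyset=0$, its maximal existence time is
\[
T(\phi):=\sup\Bigl\{t>0\,:\,\int_{\R^n}e^{-\frac{|y|^2}{4t}}\phi(y)\,\dee y<\infty\Bigr\}.
\]
If $T(\phi)>0$, the heat flow
\[
\bigl[e^{t\Delta}\phi\bigr](x):=\int_{\R^n}\Gamma_n(x-y,t)\phi(y)\,\dee y,
\qquad
\Gamma_n(x,t):=(4\pi t)^{-\frac n2}e^{-\frac{|x|^2}{4t}},
\]
is smooth in $\R^n\times(0,T(\phi))$, extends continuously to $t=0$, and solves \eqref{eq:H}.

This formula shows that convexity and log-convexity pass from $\phi$ to $e^{t\Delta}\phi$.
The same holds for log-concavity, by Brascamp and Lieb \cite{BL}.
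Ishige, Salani, and Takatsu \cite{IST} classified the generalized concavities with this property,
and Ishige, Petitt, and Salani \cite{IPS} treated the generalized convexities, for which nonconstant data are unbounded.
The following notions are taken from \cite{IPS}.

\begin{definition}
A continuous, strictly increasing map $F:[0,\infty)\to[-\infty,\infty)$ is called \emph{admissible}.
We put $J_F:=F((0,\infty))$, and write $f_F:J_F\to(0,\infty)$ for the inverse of $F$.
\begin{itemize}
\item[{\rm (1)}]
A function $\phi:\R^n\to[0,\infty)$ is \emph{$F$-convex} if
\[
F(\phi((1-\lambda)x+\lambda y))\le(1-\lambda)F(\phi(x))+\lambda F(\phi(y)),
\quad x,y\in\R^n,\ \lambda\in(0,1).
\]
One convexity property is \emph{stronger} than another, and the latter is \emph{weaker}, if the first implies the second.
\item[{\rm (2)}]
Consider the $F$-convex functions $\phi$ with $T(\phi)>0$.
If $e^{t\Delta}\phi$ is $F$-convex for every such $\phi$ and every $t\in(0,T(\phi))$,
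then $F$-convexity is \emph{preserved} under the heat flow.
If only constant $\phi$ can remain $F$-convex for all these $t$, it is \emph{only trivially preserved}.
\end{itemize}
\end{definition}

Our purpose is to give a short proof of the main theorem of \cite{IPS}, which reads as follows.

\begin{theorem}[{\cite[Theorem~1.1]{IPS}}]
\label{Theorem:1.1}
Let $F$ be admissible.
\begin{itemize}
\item[{\rm (1)}]
If $F$ is bounded above, then $F$-convexity is only trivially preserved under the heat flow.
\item[{\rm (2)}]
The same is true if $\lim_{r\to\infty}F(r)=\infty$ and
\begin{equation}
\label{eq:1.1}
\int_{F(1)}^\infty e^{-Az^2}f_F(z)\,\dee z=\infty\quad\text{for every }A>0.
\end{equation}
\item[{\rm (3)}]
Suppose that $F\in C^2((0,\infty))$, $\lim_{r\to\infty}F(r)=\infty$, and
\begin{equation}
\tag{F}\label{eq:F}
\int_{F(1)}^\infty e^{-Az^2}f_F(z)\,\dee z<\infty\quad\text{for some }A>0.
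\end{equation}
Then preservation of $F$-convexity under the heat flow is equivalent to
\begin{equation}
\label{eq:1.2}
F'>0\ \text{ in }(0,\infty),\qquad g_F:=f_F''/f_F'\ \text{ is convex on }J_F.
\end{equation}
\end{itemize}
\end{theorem}

We also shorten the deduction of the second result of that paper.

\begin{theorem}[{\cite[Theorem~1.2]{IPS}}]
\label{Theorem:1.2}
Let $F\in C^2((0,\infty))$ be admissible with $\lim_{r\to\infty}F(r)=\infty$, and let the integral in \eqref{eq:F} be finite for every $A>0$.
If $F$-convexity is preserved under the heat flow, then it is stronger than convexity and weaker than log-convexity.
\end{theorem}

The initial datum that we use to prove the necessity of \eqref{eq:1.2} also gives the following supplement, which appears to be new.

\begin{theorem}
\label{Theorem:1.3}
Let $F$ be admissible and satisfy $\lim_{r\to\infty}F(r)=\infty$ and \eqref{eq:F}.
If $F$-convexity is preserved under the heat flow, then $F\in C^2((0,\infty))$.
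\end{theorem}

This settles the problem stated in \cite[Remark~1.3~(2)]{IPS}.
For $F$ of class $C^2$, the answer already follows from Theorem~\ref{Theorem:1.2}.

\begin{corollary}
\label{Corollary:1.1}
Let $n\ge 1$ and let $F$ be admissible.
If $F$-convexity is strictly weaker than convexity, then it is not preserved under the heat flow.
\end{corollary}

Let us explain the method and its origins.
In \cite{IPS}, the sufficiency of \eqref{eq:1.2} is proved by adapting \cite{INS}.
An infimal convolution of the solution is shown to be a viscosity supersolution,
and a comparison principle is established for viscosity subsolutions of Gaussian growth.
That growth is then verified, for positive times, by a chain of Harnack inequalities.
The difficulty, as noted there, is that the truncation $\min\{\phi,k\}$ need not be $F$-convex.

Our observation is that truncation is harmless if it is applied \emph{only on the left-hand side} of the convexity inequality.
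We put the flow of $\min\{\phi,k\}$ at the middle point, and the flow of $\phi$ plus a small paraboloid at the two endpoints.
The left-hand side is then bounded above, while the right-hand side tends to infinity.
Hence the inequality can fail only on a compact set, however fast the solution grows,
and it suffices to differentiate at a first point of failure.

The computation at that point is Korevaar's concavity maximum principle \cite{Kor} (see also \cite{GK}).
The use of different heat flows at the three points is familiar from Borell's proof of the Ehrhard inequality \cite{Bor};
see \cite{Iva} for general inequalities of this type for bounded functions.
The closest precedent known to us is \cite[Corollary~1]{BH}, where Barthe and Huet perturb the function at the middle point
in order to control a Gaussian concavity inequality at infinity.
A quadratic perturbation also appears in \cite{IPS}.

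For necessity we follow \cite{IPS,IST} (see also \cite{Kol}) in differentiating at $t=0$ the flow of a datum for which $F(\phi)$ is affine on a half-space.
We choose this datum to be monotone. The positivity of $F'$, obtained in \cite{IPS} by a continuation argument, then follows from the chain rule.
\medskip

Section~2 contains two elementary lemmas.
Theorems~\ref{Theorem:1.1} and \ref{Theorem:1.2} are proved in Section~3.
Section~4, which is not needed for them, is devoted to Theorem~\ref{Theorem:1.3} and Corollary~\ref{Corollary:1.1}.

%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%
From now on $F$ is admissible, and we abbreviate $f:=f_F$, $g:=g_F$, and $J:=J_F$.
The letter $C$ denotes positive constants.

\begin{lemma}
\label{Lemma:2.1}
Let $\phi$ be $F$-convex and nonconstant. Then $F(\phi)$ is finite and $\phi$ is continuous. Moreover, after a rotation,
\[
F(\phi(x))\ge\alpha x_1+\beta,\quad x\in\R^n,
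\]
for some $\alpha>0$ and $\beta\in\R$.
\end{lemma}
{\bf Proof.}
Every point is the midpoint of a segment with one prescribed endpoint.
So if $F(\phi)=-\infty$ at one point, then $\phi\equiv0$.
Thus $F(\phi)$ is a finite convex function, and $\phi$ is continuous.
At a point which is not a minimum point, $F(\phi)$ has a nonconstant supporting affine function.
$\Box$
\medskip

The second lemma describes our test solution.

\begin{lemma}
\label{Lemma:2.2}
Assume $\lim_{r\to\infty}F(r)=\infty$ and \eqref{eq:F}.
For $c\in J$, let $\psi(s):=f(\max\{s,c\})$, $s\in\R$.
Then $T(\psi)>0$, and the one-dimensional flow $U(s,t):=[e^{t\Delta}\psi](s)$ has the following properties.
\begin{itemize}
\item[{\rm (1)}]
For $t\in(0,T(\psi))$, we have $\partial_sU>0$, and $U(\cdot,t)$ maps $\R$ onto $(f(c),\infty)$.
\item[{\rm (2)}]
If, for some $s$, we have $\psi(s+\eta)=\psi(s)+a\eta+\frac b2\eta^2+o(\eta^2)$ as $\eta\to0$, then $U(s,t)=\psi(s)+bt+o(t)$ as $t\to0^+$.
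\end{itemize}
\end{lemma}
{\bf Proof.}
For large $z$, the monotonicity of $f$ and \eqref{eq:F} give
\[
f(z)e^{-A(z+1)^2}\le\int_z^{z+1}e^{-Aw^2}f(w)\,\dee w\le C.
\]
Hence $\psi(s)\le Ce^{2As^2}$ on $\R$, and $T(\psi)>0$.
Since $\psi$ increases from $f(c)$ to $\infty$,
\[
\partial_sU(s,t)=\int_0^\infty\frac{\eta}{2t}\,\Gamma_1(\eta,t)\bigl(\psi(s+\eta)-\psi(s-\eta)\bigr)\,\dee\eta>0,
\]
and $U(\cdot,t)$ has the same limits at $\pm\infty$ as $\psi$, by monotone convergence. This is (1).

For (2), the remainder $R(\eta):=\psi(s+\eta)-\psi(s)-a\eta$ satisfies $|R(\eta)|\le C\eta^2e^{4A\eta^2}$ on $\R$.
By dominated convergence,
\[
\frac{U(s,t)-\psi(s)}{t}=\int_\R\Gamma_1(y,1)\frac{R(\sqrt t\,y)}{t}\,\dee y
\ \longrightarrow\ \frac b2\int_\R\Gamma_1(y,1)y^2\,\dee y=b.\qquad\Box
\]

%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems~\ref{Theorem:1.1} and \ref{Theorem:1.2}}
%%%%%%%%%%%%%%%%%%%%%%
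We start with the sufficiency of \eqref{eq:1.2}.

\begin{proposition}
\label{Proposition:3.1}
If $F\in C^2((0,\infty))$ satisfies $\lim_{r\to\infty}F(r)=\infty$ and \eqref{eq:1.2},
then $F$-convexity is preserved under the heat flow.
\end{proposition}
{\bf Proof.}
Let $\phi$ be $F$-convex, $0<T<T(\phi)$, and $u:=e^{t\Delta}\phi$.
Fix $\lambda\in(0,1)$ and $k,\epsilon>0$, and put
\[
\underline u:=e^{t\Delta}\min\{\phi,k\},\qquad
\overline u:=u+\epsilon\bigl(1+|x|^2+(2n+1)t\bigr),\qquad
p:=F(\underline u),\qquad q:=F(\overline u).
\]
We have $(\partial_t-\Delta)\underline u=0$ and $(\partial_t-\Delta)\overline u=\epsilon$. The identity
\[
(\partial_t-\Delta)f(v)=f'(v)\bigl(\partial_tv-\Delta v-g(v)|\nabla v|^2\bigr)
\]
therefore shows that, for $t>0$,
\begin{equation}
\label{eq:3.1}
\partial_tp=\Delta p+g(p)|\nabla p|^2\quad\text{where }\underline u>0,
\qquad
\partial_tq>\Delta q+g(q)|\nabla q|^2.
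\end{equation}
Write $m:=(1-\lambda)x+\lambda y$, and define a continuous map $D:\R^{2n}\times[0,T]\to[-\infty,\infty)$ by
\[
D(x,y,t):=p(m,t)-(1-\lambda)q(x,t)-\lambda q(y,t).
\]

We claim that $D<0$.
This holds at $t=0$, because $\phi$ is $F$-convex and $\underline u\le\phi<\overline u$ there.
Moreover,
\[
D(x,y,t)\le F(k)-(1-\lambda)F(\epsilon+\epsilon|x|^2)-\lambda F(\epsilon+\epsilon|y|^2)\to-\infty
\quad\text{as }|x|+|y|\to\infty.
\]
Hence the set $\{D\ge0\}$ is compact.
Suppose that it is nonempty, and choose in it a point $(x,y,t)$ with the smallest $t$.
Then $t>0$, and $D$ attains at this point its maximum over $\R^{2n}\times[0,t]$, which equals $0$.
In what follows all functions are evaluated at this time $t$. We have
\begin{equation}
\label{eq:3.2}
p(m)=(1-\lambda)q(x)+\lambda q(y).
\end{equation}
In particular $\underline u(m)\ge\epsilon$, so $D$ is of class $C^2$ near $(x,y,t)$.
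The equations $\nabla_xD=\nabla_yD=0$ say that
\[
\nabla p(m)=\nabla q(x)=\nabla q(y)=:\theta.
\]
Since $\xi\mapsto D(x+\xi,y+\xi,t)$ has a maximum at $\xi=0$,
\[
\Delta p(m)\le(1-\lambda)\Delta q(x)+\lambda\Delta q(y).
\]
Combining these facts with \eqref{eq:3.1}, we find
\[
0\le\partial_tD(x,y,t)<\bigl[g(p(m))-(1-\lambda)g(q(x))-\lambda g(q(y))\bigr]|\theta|^2\le0,
\]
where the last inequality follows from \eqref{eq:3.2} and the convexity of $g$.
This contradiction proves the claim.

Now let $\epsilon\to0^+$ and $k\to\infty$. Then $\overline u\to u$, and $\underline u\to u$ by monotone convergence.
Thus $D<0$ yields
\[
F(u(m,t))\le(1-\lambda)F(u(x,t))+\lambda F(u(y,t)),\quad x,y\in\R^n,\ t\in[0,T].
\]
As $\lambda$ and $T$ were arbitrary, the proposition follows.
$\Box$
\medskip

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.1}.}
Let $\phi$ be a nonconstant $F$-convex function.
By Lemma~\ref{Lemma:2.1}, $F$ is unbounded above, which proves assertion~(1).
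The same lemma gives $\phi(x)\ge f(\alpha x_1+\beta)$ on the half-space $\{\alpha x_1+\beta\ge F(1)\}$.
We substitute $z=\alpha x_1+\beta$ and use $x_1^2\le2(z^2+\beta^2)/\alpha^2$.
Under \eqref{eq:1.1} we obtain, for every $\gamma>0$,
\[
\int_{\R^n}e^{-\gamma|x|^2}\phi(x)\,\dee x\ge C\int_{F(1)}^\infty e^{-2\gamma z^2/\alpha^2}f(z)\,\dee z=\infty.
\]
Thus $T(\phi)=0$, which proves assertion~(2).

In assertion~(3), sufficiency is Proposition~\ref{Proposition:3.1}.
Conversely, suppose that $F$-convexity is preserved.
Fix $c\in J$, and take $\psi$ and $U$ from Lemma~\ref{Lemma:2.2}.
The function $x\mapsto\psi(x_1)$ is $F$-convex on $\R^n$, and its heat flow is $U(x_1,t)$. Hence
\begin{equation}
\label{eq:3.3}
V(\cdot,t):=F(U(\cdot,t))\ \text{ is convex and strictly increasing on $\R$ for }t\in(0,T(\psi)).
\end{equation}
A convex, strictly increasing function on $\R$ has no critical point, so
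\[
F'(U)\,\partial_sU=\partial_sV>0.
\]
By Lemma~\ref{Lemma:2.2}~(1), $F'>0$ in $(f(c),\infty)$.
In particular, $f$ is of class $C^2$ on $(c,\infty)$, and Lemma~\ref{Lemma:2.2}~(2) gives
\[
\lim_{t\to0^+}\frac{V(s,t)-s}{t}=F'(f(s))f''(s)=g(s),\quad s>c.
\]
Thus $g$ is a pointwise limit of convex functions on $(c,\infty)$, and so it is convex there.
Letting $c\to\inf J$, we obtain \eqref{eq:1.2}.
$\Box$
\medskip

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.2}.}
By Theorem~\ref{Theorem:1.1}, $f'>0$ and $g=(\log f')'$ is convex on $J=(F(0),\infty)$.
As in \cite{IPS}, we first check that $g$ is nonincreasing and nonnegative.
If $g$ were not nonincreasing, convexity would give $\ell>0$ with $g(z)\ge2\ell z$ for large $z$.
Then $f'(z)\ge Ce^{\ell z^2}$ and $f(z)\ge Ce^{\ell(z-1)^2}$ for large $z$, so the integral in \eqref{eq:F} would diverge for $A<\ell$.
If $g$ were negative somewhere, $f'$ would now decay exponentially, and $f$ would be bounded.
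This is also impossible. Hence $g\ge0$, that is, $f$ is convex.

For $s<z$ in $J$, the monotonicity of $g$ yields
\[
f'(z)\ge f'(z)-f'(s)=\int_s^zg(w)f'(w)\,\dee w\ge g(z)\bigl(f(z)-f(s)\bigr).
\]
Letting $s\to\inf J$, we get $f'\ge gf$, that is, $(f')^2\ge ff''$.
So $\log f$ is concave, and its inverse $F\circ\exp$ is convex.

Let $\phi$ be nonconstant. If $\phi$ is $F$-convex, then $\phi=f(F(\phi))$ is convex, because $f$ is convex and increasing
(we set $f(F(0)):=0$ if $F(0)$ is finite).
Likewise, if $\phi$ is log-convex, then $F(\phi)=(F\circ\exp)(\log\phi)$ is convex.
$\Box$

%%%%%%%%%%%%%%%%%%%%%%
\section{Preservation of $F$-convexity without any regularity assumption}
%%%%%%%%%%%%%%%%%%%%%%
We use two classical facts about finite convex functions on an open interval.
First, such a function is locally Lipschitz and has a second-order Taylor expansion at almost every point (Alexandrov's theorem in one variable).
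Second, if a sequence of such functions has a finite limit at each point of a dense set,
then it converges locally uniformly to a finite convex function \cite[Theorem~10.8]{Roc}.
\medskip

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.3}.}
Fix $c\in J$. Neither Lemma~\ref{Lemma:2.2} nor \eqref{eq:3.3} required $F$ to be smooth.
Choose $t_0\in(0,T(\psi))$, and let $W:(c,\infty)\to\R$ be the inverse of $V(\cdot,t_0)$.
Then $W$ is concave and strictly increasing, so $W'>0$ wherever it exists. Moreover,
\[
f(s)=U(W(s),t_0),\quad s>c.
\]
Since $U(\cdot,t_0)$ is smooth with positive derivative, $f$ is locally Lipschitz on $(c,\infty)$.
For the same reason, at almost every $s>c$ it has an expansion
\[
f(s+\eta)=f(s)+a\eta+\tfrac b2\eta^2+o(\eta^2)\quad\text{with }a>0.
\]
At such a point, $F$ is differentiable at $f(s)$ with derivative $1/a$.

Take $t_j\to0^+$, and consider the convex functions $G_j(s):=(V(s,t_j)-s)/t_j$.
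By Lemma~\ref{Lemma:2.2}~(2), $G_j(s)\to b/a$ at each of these points.
Hence $G_j$ converges locally uniformly on $(c,\infty)$ to a finite convex function $G$.
It follows that the quotients
\[
\frac{U(s,t_j)-f(s)}{t_j}=\frac{f(s+t_jG_j(s))-f(s)}{t_j}
\]
are bounded on compact subsets of $(c,\infty)$, uniformly in $j$, and converge almost everywhere to $Gf'$.
By the heat equation, these quotients equal $\partial_s^2\bigl(t_j^{-1}\int_0^{t_j}U(\cdot,\tau)\,\dee\tau\bigr)$ as distributions on $(c,\infty)$,
so they also converge to the distribution $f''$. Therefore
\[
f''=Gf'\quad\text{in the sense of distributions on }(c,\infty).
\]
The right-hand side is locally bounded, so $f\in C^1$. It is then continuous, so $f\in C^2$.
Solving the equation, we see that $f'$ is a constant multiple of $\exp(\int G)$, and the constant is positive since $f$ is strictly increasing.
Thus $F\in C^2((f(c),\infty))$, and it remains to let $c\to\inf J$.
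$\Box$
\medskip

\noindent
{\bf Proof of Corollary~\ref{Corollary:1.1}.}
The convex function $\max\{x_1,0\}$ is $F$-convex by assumption, so $F$ is convex on $(0,\infty)$.
Hence $\lim_{r\to\infty}F(r)=\infty$ and $f$ grows at most linearly, so the integral in \eqref{eq:F} is finite for every $A>0$.
If $F$-convexity were preserved, Theorems~\ref{Theorem:1.3} and \ref{Theorem:1.2} would show that every $F$-convex function is convex.
This contradicts the assumption that $F$-convexity is strictly weaker than convexity.
$\Box$

\end{document}
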